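\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\td}{\mathrm{td}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Attempt}{\textsc{Attempt}}

\title{Tight Approximation Bounds for\\ Minimum Vertex Ranking Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{minimum vertex ranking spanning tree} problem, which asks for a spanning tree of minimum treedepth in a given graph. We determine its approximability up to a constant factor under a standard complexity assumption. The best ratio achievable in polynomial time on $n$-vertex graphs is $\Theta(\sqrt{\log n})$.

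On the algorithmic side, we deterministically compute a spanning tree of treedepth $O(\OPT\cdot(\OPT+\log\log n))$, which is an $O(\sqrt{\log n})$-approximation. The algorithm of Miyata, Masuyama, Nakayama and Zhao (2006) guarantees treedepth exponential in $\OPT$ and ratio $O(\log n/\log\log n)$. On the hardness side, we show that no constant ratio is possible unless $\mathrm{P}=\mathrm{NP}$, and that ratio $\frac{1}{11}\sqrt{\log n}$ is impossible unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

We study the \emph{minimum vertex ranking spanning tree} problem (MVRST) \cite{NM03,MMNZ06,NM06}. The problem has been known to be NP-hard for twenty years, with an almost logarithmic gap between its upper and lower bounds for approximation. We close this gap by giving a deterministic algorithm and a hardness result that match up to a constant factor.

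Formally, a \emph{$k$-ranking} of a graph assigns a rank from $\{1,\dots,k\}$ to each vertex so that every path between two distinct vertices of equal rank contains a vertex of larger rank. The least such $k$ for a graph $H$ is its \emph{vertex ranking number}, also known as its \emph{treedepth} $\td(H)$ \cite{BDJ98,NO06}. On a tree, it is the least height of a recursive decomposition by single-vertex separators, and it governs the number of queries needed for binary search \cite{OP06}. An optimal ranking of a given tree can be found in linear time \cite{Sch89}. In MVRST we also choose the tree. The input is a connected graph $G$ with $n$ vertices, and the goal is to find a spanning tree attaining
\[
\OPT(G)=\min\{\td(T)\mid T\text{ is a spanning tree of }G\}.
\]

It is instructive to compare with the \emph{edge} version, introduced by Makino, Uno and Ibaraki \cite{MUI01}. Edges with a common endpoint need different ranks, so the maximum degree of a tree is a lower bound on its edge ranking number. Their algorithm accordingly outputs a low-degree spanning tree. In the vertex version, high degree helps, since a star has treedepth two. An algorithm has to discover a good hierarchy of high-degree vertices along with disjoint paths that link them.

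Less is known about this task. Nakayama and Masuyama solved MVRST exactly on interval graphs \cite{NM03} and outerplanar graphs \cite{NM06}. For general graphs, Miyata, Masuyama, Nakayama and Zhao \cite{MMNZ06} proved NP-hardness and gave an algorithm with ratio $(\lceil D/2\rceil+1)/(\lfloor\log(D+1)\rfloor+1)$, where $D$ is the minimum diameter of a spanning tree. Since $D<2^{\OPT}$ and every tree has treedepth at most $\log n+1$, this gives treedepth $O(\min\{2^{\OPT},\log n\})$ and ratio $O(\log n/\log\log n)$. We are aware of neither a better ratio nor a result excluding a constant one. This leaves the following question.
\begin{center}
\emph{How well can a spanning tree of minimum treedepth be approximated?}
\end{center}

The answer turns out to be $\Theta(\sqrt{\log n})$. We first state the algorithm.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a connected $n$-vertex graph $G$, computes a spanning tree $T$ with
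\[
\td(T)=O\big(\OPT(G)\cdot(\OPT(G)+\log\log n)\big).
\]
Its approximation ratio for MVRST is $O(\sqrt{\log n})$.
\end{theorem}

The second theorem shows that this ratio cannot be improved by more than a constant factor. See Table~\ref{tab:compare} for a comparison with the earlier bounds.

\begin{theorem}\label{thm:lower}
Suppose that MVRST has a polynomial-time algorithm with approximation ratio $\alpha(n)$.
\begin{enumerate}
\item If $\alpha(n)=O(1)$, then $\mathrm{P}=\mathrm{NP}$.
\item If $\alpha(n)\le\frac{1}{11}\sqrt{\log n}$ for all large $n$, then $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & Treedepth of the output & Ratio & Hardness\\
\hline\hline
Any spanning tree & $\le\log n+1$ & $O(\log n)$ & \\
\hline
Miyata et al.\ \cite{MMNZ06} & $O(2^{\OPT})$ & $O(\log n/\log\log n)$ & NP-hard\\
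\hline
\textbf{This paper} & $O(\OPT^2+\OPT\log\log n)$ & $O(\sqrt{\log n})$ & $\Omega(\sqrt{\log n})$\\
\hline
\end{tabular}
\caption{Bounds for MVRST on general graphs. The last hardness bound assumes $\mathrm{NP}\not\subseteq\mathrm{DTIME}(n^{O(\log n)})$.}
\label{tab:compare}
\end{table}

Along the way we obtain a bicriteria result. If the tree may use each vertex up to $O(\OPT^2\,2^{\OPT}\log^2 n)$ times, then treedepth $2\,\OPT+2$ is achievable in polynomial time (Theorem~\ref{thm:virtual}). The super-constant loss in Theorem~\ref{thm:main} comes entirely from removing these repetitions.

\paragraph{Technical Highlights.}
The main new ingredient is the analysis of a greedy merging procedure. The procedure may choose high-degree vertices unrelated to those of an optimal tree. We show that it nevertheless keeps pace with the optimal tree round by round, in terms of cluster \emph{sizes}. The invariant that expresses this has the same constant in every round, so errors do not compound over the levels of the hierarchy.

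For the lower bound, we turn the hardness of finding one non-separating path into a gap between a constant and a logarithmic number of ranks. Under self-composition, the logarithmic cost is paid at every level of a no-instance. A yes-instance pays a logarithmic cost only once.

\paragraph{Related work.}
Approximating the treedepth of the input graph itself is a different problem, where a large gap remains. It admits ratio $O(\log n)$ \cite{Ana26}, and ratio $1.0003$ is NP-hard \cite{BNS25}.

Several of our steps adapt known ideas. Embedding an auxiliary graph with low vertex congestion and then extracting a tree from the embedding is how low-degree Steiner trees are obtained in \cite{CKS05,LS22}. Greedily merging clusters through a common center goes back to Klein and Ravi \cite{KR95}. Routing greedily along short paths and counting what they saturate is standard for disjoint paths \cite{Kle96}. We use the confluent flow theorem of Chen et al.\ \cite{CKL07} as a black box. The basic cell of our reduction is a variable-chain gadget in the style of \cite{EIS76}. It encodes two disjoint connected subgraphs of which one has two terminals, a problem shown NP-complete in \cite{HPW09}. Gap amplification by self-composition is also classical; see e.g.\ \cite{KMR97}.

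\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:virtual} proves the bicriteria result. Section~\ref{sec:rounding} converts its output to a spanning tree and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:open} lists open problems. Appendix~\ref{app:omitted} proves some standard facts on rankings.

\section{Technical Overview}\label{sec:overview}

Let $r=\OPT(G)$. The algorithm has two stages, which we describe in turn before explaining the lower bound.

\subsection{Virtual Trees via Greedy Merging}

The first stage builds a \emph{virtual tree}, whose nodes are copies of vertices of $G$. Its \emph{congestion} is the largest number of copies of one vertex. Without a bound on congestion the task is trivial, because $G$ has diameter below $2^r$ and we can join every vertex to a common center by its own path. We aim for congestion $2^{O(r)}\log^2 n$.

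An optimal ranking describes $r$ rounds of merging. In round $i$, each vertex of rank $i$ joins the adjacent subtrees of lower rank. Call the subtrees present after a round the \emph{reference parts}. Our algorithm also runs for $r$ rounds. It maintains a partition into \emph{clusters}, and it merges clusters by joining them to a \emph{hub} along short paths, called \emph{legs}. It makes the largest merges first, subject to a budget on the number of legs through each vertex.

We maintain the following invariant outside a small set of discarded vertices.
\begin{center}
\emph{In each reference part, $O(x)$ vertices belong to clusters of size less than $x$.}
\end{center}
If it fails for a part, then the center of that part offers a merge of total size $x$, using paths of the optimal tree as legs. The algorithm can miss this merge only if many of these paths meet vertices whose budget is exhausted. Apart from its last vertex, each such path stays in one reference part of the \emph{previous} round. The invariant for that round therefore limits the damage done by one exhausted vertex. We keep a separate budget for each scale of cluster sizes, so that a leg can only interfere with clusters of about its own size. A budget of $O(r2^r)$ then suffices to discard at most a $1/(2r)$ fraction of the vertices per round.

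After $r$ rounds there is only one reference part, so some cluster contains a constant fraction of the vertices. Repeating $O(\log n)$ times covers the graph.

\subsection{Removing the Congestion}

The second stage reads the virtual tree from the highest rank down. Each rank adds a collection of paths of length $2^{O(r)}$ to the portion seen so far. In $G$, these paths route the newly reached vertices to the earlier ones with congestion $2^{O(r)}\log^2 n$. Making this flow confluent splits the new vertices into disjoint trees of size $2^{O(r)}\log^3 n$, each attached to the earlier vertices by one edge. Such trees need $O(r+\log\log n)$ ranks, and there are $O(r)$ layers.

\subsection{Why the Quadratic Loss Is Necessary}

From a formula we build a graph with $m$ columns, each containing a hub and some further terminals. If the formula is satisfiable, each hub has a private path from the root that passes the earlier columns without separating any terminal from its hub. All terminals are then reached with two levels of branching. If the formula is unsatisfiable, a path that crosses a column must pick up one of its terminals. Every spanning tree then has $m$ terminals strung along a path, and separating them costs $\log m$ ranks.

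We attach a copy of the construction at every terminal and recurse to depth $\log m$. The optimum is $O(\log m)$ in the first case and more than $\log^2 m$ in the second. The graph has $2^{O(\log^2 m)}$ vertices, which gives the gap $\Omega(\sqrt{\log n})$.

\section{Preliminaries}\label{sec:prelim}

The input $G=(V,E)$ is a connected undirected graph with $n\ge4$ vertices. Logarithms are in base two, except for $\ln$. Paths are simple and may consist of one vertex. Connected subgraphs are nonempty. The restriction of a ranking to a subgraph is a ranking. We use the following standard facts, proved in Appendix~\ref{app:omitted}.

\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}
\item[(1)] An assignment of ranks is a ranking if and only if every connected subgraph has a unique vertex of largest rank.
\item[(2)] If a connected graph has two vertex-disjoint connected subgraphs of treedepth at least $k$, then its treedepth is at least $k+1$.
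\item[(3)] Every path in a graph with a $k$-ranking has fewer than $2^k$ vertices.
\item[(4)] A tree with at most $s$ vertices has a $(\lfloor\log s\rfloor+1)$-ranking, which can be found in polynomial time.
\end{enumerate}
\end{proposition}

\begin{definition}[Virtual Tree]
A \emph{virtual tree} in $G$ is a tree $\cT$ with a map $\pi:V(\cT)\to V$ that sends adjacent nodes to equal or adjacent vertices. It \emph{covers} the vertices in the image of $\pi$, and it is \emph{spanning} if it covers $V$. Its \emph{congestion} is $\max_{v\in V}|\pi^{-1}(v)|$.
\end{definition}

We say \emph{nodes} for the elements of a virtual tree and \emph{vertices} for those of $G$.

\section{Low-Congestion Virtual Trees}\label{sec:virtual}

The goal of this section is the following bicriteria approximation.

\begin{theorem}\label{thm:virtual}
There is a deterministic polynomial-time algorithm that, given $G$ and an integer $1\le r\le\log n+1$, either
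\begin{itemize}
\item correctly reports that $\OPT(G)>r$; or
\item computes a spanning virtual tree of congestion $O(r^22^r\log^2 n)$, together with a $(2r+2)$-ranking.
\end{itemize}
\end{theorem}

It follows by repeated use of the next lemma, which covers a constant fraction of any given set.

\begin{lemma}\label{lem:partial}
There is a deterministic polynomial-time algorithm that, given $G$ and $r$ as above and a nonempty set $U\subseteq V$, either
\begin{itemize}
\item correctly reports that $\OPT(G)>r$; or
\item computes a virtual tree of congestion $O(r^22^r\log n)$ that covers at least $|U|/8$ vertices of $U$, together with a ranking whose largest rank is $2r+1$.
\end{itemize}
\end{lemma}

We describe the merging algorithm in Section~\ref{sec:merging} and bound the size of its largest cluster in Section~\ref{sec:analysis}. Section~\ref{sec:construction} turns that cluster into a virtual tree and proves both statements.

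\subsection{The Merging Algorithm}\label{sec:merging}

Let $L=2^r$ and $B=8rL$. The algorithm computes partitions $\cC_0,\dots,\cC_r$ of $U$, whose parts are called \emph{clusters}. Clusters need not induce connected subgraphs. The partition $\cC_0$ consists of singletons, and phase $i$ obtains $\cC_i$ by merging clusters of $\cC_{i-1}$. For $v\in U$, let $C_i(v)$ be the cluster of $\cC_i$ containing $v$.

\begin{definition}[Classes and Legs]
The \emph{class} of a cluster $C$ is $\lfloor\log|C|\rfloor$. A \emph{leg} of $C$ to a vertex $h\in V$ is a path in $G$ with at most $L$ vertices, from some vertex of $C$ to $h$. The leg \emph{uses} all its vertices except $h$. Its class is the class of $C$, and its \emph{weight} is $|C|$. For a set $\Lambda$ of legs, $w(\Lambda)$ denotes their total weight.
\end{definition}

At the start of phase $i$, all clusters of $\cC_{i-1}$ are \emph{free}, and the set $\Gamma$ of \emph{committed} legs is empty. The phase makes calls to the following procedure.

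\paragraph{The procedure $\Attempt(h,x)$.} Start with an empty set $\Lambda$ of tentative legs.
\begin{enumerate}
\item[(1)] Call a leg of class $j$ \emph{admissible} if every vertex it uses is used by fewer than $B$ class-$j$ legs of $\Gamma$ and by fewer than $B$ class-$j$ legs of $\Lambda$.
\item[(2)] While $w(\Lambda)<x$, find a free cluster that has no leg in $\Lambda$ and has an admissible leg to $h$, and add that leg to $\Lambda$. If there is no such cluster, the attempt \emph{fails} and $\Lambda$ is discarded.
\item[(3)] Once $w(\Lambda)\ge x$, the attempt \emph{succeeds}. Add $\Lambda$ to $\Gamma$. The clusters with a leg in $\Lambda$ are \emph{assigned} to $h$ and are no longer free.
\end{enumerate}

\paragraph{Phase $i$.} Go through the thresholds $x=2^{\lfloor\log|U|\rfloor},\dots,4,2,1$ in decreasing order. For each threshold, go through the vertices $h\in V$ and call $\Attempt(h,x)$ repeatedly until it fails. At the end, for each vertex $h$ to which some cluster was assigned, put the union of all clusters assigned to $h$ into $\cC_i$. We call $h$ the \emph{hub} of this new cluster. Let $\Gamma_i$ be the final value of $\Gamma$.

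\begin{proposition}\label{prop:phase}
Phase $i$ runs in polynomial time and has the following properties.
\begin{enumerate}
\item[(1)] Each cluster of $\cC_{i-1}$ has exactly one leg in $\Gamma_i$. Hence $\cC_i$ partitions $U$ and $w(\Gamma_i)=|U|$.
\item[(2)] A cluster assigned at threshold $x$ is contained in a cluster of $\cC_i$ of size at least $x$.
\item[(3)] For each class $j$, every vertex is used by fewer than $2B$ class-$j$ legs of $\Gamma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h$ lies in a free cluster, the one-vertex path at $h$ is a leg of that cluster. It uses no vertex and is therefore admissible. Thus $\Attempt(h,1)$ fails only when no free cluster contains $h$, which gives (1). Property (2) holds because a successful attempt assigns clusters of total size at least $x$ to one hub. For (3), an attempt commits a class-$j$ leg using a vertex $z$ only if fewer than $B$ such legs were committed before, and it commits at most $B$ of them.

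A phase has at most $n$ successful attempts and $O(n\log n)$ failed ones. Each attempt searches for a leg at most $n+1$ times. A search takes one breadth-first search from $h$ for each class $j$, restricted to the vertices that an admissible class-$j$ leg may use.
\end{proof}

\subsection{Comparison with an Optimal Tree}\label{sec:analysis}

This subsection proves the following bound.

\begin{lemma}\label{lem:large}
If $\OPT(G)\le r$, then $\cC_r$ contains a cluster of size at least $|U|/8$.
\end{lemma}

Fix a spanning tree $T^*$ of $G$ with an $r$-ranking. It is used only in the analysis.

\begin{definition}[Reference Partitions]
For $0\le i\le r$, the partition $\cP_i$ of $V$ has two kinds of parts: the vertex sets of the components of the subgraph of $T^*$ induced by ranks at most $i$, and a singleton for each vertex of rank greater than $i$. Let $P_i(v)$ be the part containing $v$. The \emph{center} of a part is its unique vertex of largest rank.
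\end{definition}

In particular, $\cP_0$ consists of singletons and $\cP_r=\{V\}$.

\begin{proposition}\label{prop:reference}
Let $1\le i\le r$, let $v\in U$, and let $h$ be the center of $P_i(v)$. The path from $v$ to $h$ in $T^*$ is a leg of $C_{i-1}(v)$, and all vertices it uses lie in $P_{i-1}(v)$.
\end{proposition}

\begin{proof}
The path has fewer than $L$ vertices by Proposition~\ref{prop:basic}(3). If $v=h$, it uses no vertex. Otherwise $P_i(v)$ induces a subtree with ranks at most $i$, and this subtree contains the path. All vertices of the path other than $h$ have smaller rank than $h$. They form a connected set that contains $v$ and has ranks at most $i-1$, so they lie in $P_{i-1}(v)$.
\end{proof}

\begin{definition}[Obstructed Vertices]
Let $\Lambda$ be a set of legs of clusters of $\cC_{i-1}$. Let $v\in U$, and let $j$ be the class of $C_{i-1}(v)$. We say that $\Lambda$ \emph{obstructs} $v$ in phase $i$ if some vertex of $P_{i-1}(v)$ is used by at least $B$ class-$j$ legs of $\Lambda$.
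\end{definition}

Let $W_0=U$, and let $W_i$ be the set of vertices of $W_{i-1}$ that $\Gamma_i$ does not obstruct in phase $i$. We will prove the following invariant for $0\le i\le r$:
\begin{equation}
\big|\{v\in P\cap W_i : |C_i(v)|<x\}\big|\le 2x\qquad\text{for all }P\in\cP_i\text{ and }x\in\{1,2,4,\dots\}.\tag{$\mathrm{I}_i$}
\end{equation}
We first show that the invariant for one phase limits obstruction in the next.

\begin{lemma}\label{lem:obstruct}
Assume $(\mathrm{I}_{i-1})$. Any set $\Lambda$ of legs of clusters of $\cC_{i-1}$ obstructs at most $w(\Lambda)/(2r)$ vertices of $W_{i-1}$ in phase $i$.
\end{lemma}

\begin{proof}
Let $n_j$ be the number of class-$j$ legs in $\Lambda$, so that $\sum_j n_j2^j\le w(\Lambda)$. Each leg uses at most $L$ vertices. Hence at most $n_jL/B$ vertices are used by $B$ or more class-$j$ legs, and they lie in at most $n_jL/B$ parts of $\cP_{i-1}$. By $(\mathrm{I}_{i-1})$ with $x=2^{j+1}$, each of these parts contains at most $4\cdot2^j$ vertices $v\in W_{i-1}$ for which $C_{i-1}(v)$ has class $j$. The number of obstructed vertices of $W_{i-1}$ is therefore at most
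\[
\sum_j\frac{n_jL}{B}\cdot4\cdot2^j\le\frac{4L}{B}\,w(\Lambda)=\frac{w(\Lambda)}{2r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:invariant}
The invariant $(\mathrm{I}_i)$ holds for all $0\le i\le r$.
\end{lemma}

\begin{proof}
The parts of $\cP_0$ are singletons, so $(\mathrm{I}_0)$ holds. Let $i\ge1$ and assume $(\mathrm{I}_{i-1})$. Fix a part $P\in\cP_i$ with center $h$ and a power of two $x$. Let
\[
Y=\{v\in P\cap W_i : |C_i(v)|<x\}.
\]
If $x>|U|$, then $|Y|\le2x$ trivially. Otherwise $x$ is one of the thresholds. Consider the moment in phase $i$ when $\Attempt(h,x)$ fails. Let $\Gamma\subseteq\Gamma_i$ and $\Lambda$ be the committed and tentative legs at that moment. We have $w(\Lambda)<x$.

Take $v\in Y$, and let $C=C_{i-1}(v)$ have class $j$. All assignments so far were made at thresholds at least $x$. Since $|C_i(v)|<x$, Proposition~\ref{prop:phase}(2) shows that $C$ is still free.

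Suppose that $C$ has no leg in $\Lambda$. As the attempt fails, the leg from $v$ to $h$ given by Proposition~\ref{prop:reference} is not admissible. Thus some vertex of $P_{i-1}(v)$ is used by at least $B$ class-$j$ legs of $\Gamma$ or by at least $B$ class-$j$ legs of $\Lambda$. In the first case $\Gamma_i$ obstructs $v$, contradicting $v\in W_i$. So $\Lambda$ obstructs $v$.

We conclude that every vertex of $Y$ lies in a cluster with a leg in $\Lambda$ or is obstructed by $\Lambda$. Since $Y\subseteq W_{i-1}$, Lemma~\ref{lem:obstruct} gives $|Y|\le w(\Lambda)+w(\Lambda)/(2r)\le2x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
By Lemma~\ref{lem:invariant}, we may apply Lemma~\ref{lem:obstruct} to each $\Gamma_i$. Since $w(\Gamma_i)=|U|$, we get $|W_{i-1}\setminus W_i|\le|U|/(2r)$, and so $|W_r|\ge|U|/2$. Let $s$ be the largest size of a cluster in $\cC_r$, and let $x$ be the power of two with $s<x\le2s$. Applying $(\mathrm{I}_r)$ to the part $V$ gives $|W_r|\le2x\le4s$. Hence $s\ge|U|/8$.
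\end{proof}

\subsection{Construction}\label{sec:construction}

We now record the merges in a virtual tree. For each $i$ and each $C\in\cC_i$, we define a virtual tree $\cT_i(C)$ that covers $C$.
\begin{enumerate}
\item[(A)] For $v\in U$, the tree $\cT_0(\{v\})$ is a single node $t_v$ with $\pi(t_v)=v$. We call it a \emph{hub node of level $0$}.
\item[(B)] Let $i\ge1$ and let $C\in\cC_i$ have hub $h$. Take the disjoint trees $\cT_{i-1}(C')$ of the clusters $C'$ merged into $C$. Add a new \emph{hub node of level $i$}, mapped to $h$.
\item[(C)] For each such $C'$, let $z_1,\dots,z_\ell$ be its leg in $\Gamma_i$, where $z_1\in C'$ and $z_\ell=h$. Join $t_{z_1}$ to the new hub node by a path whose interior consists of new \emph{leg nodes} mapped to $z_2,\dots,z_{\ell-1}$. If $\ell\le2$, this path is a single edge.
\end{enumerate}
Each tree $\cT_{i-1}(C')$ is joined to the new hub node by exactly one path, so $\cT_i(C)$ is a tree. Adjacent nodes have equal or adjacent images.

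\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Run the $r$ phases and let $C$ be a largest cluster of $\cC_r$. If $|C|<|U|/8$, report that $\OPT(G)>r$, which is correct by Lemma~\ref{lem:large}. Otherwise output $\cT=\cT_r(C)$.

A vertex is the image of at most one hub node of each level. By Proposition~\ref{prop:phase}(3), it is the image of at most $2B$ leg nodes for each phase and class. The congestion is thus at most $r+1+2Br(\log n+1)=O(r^22^r\log n)$.

It remains to give the ranking. The interior of each path from step (C) has fewer than $2^r$ nodes, and we rank it with ranks at most $r$ by Proposition~\ref{prop:basic}(4). A hub node of level $i$ gets rank $r+1+i$. The largest rank is $2r+1$.

Consider two distinct nodes of equal rank. If they are leg nodes of the same path, a node of larger rank lies between them by construction. If they are leg nodes of different paths, a hub node lies between them. Otherwise they are the hub nodes of two distinct clusters of the same partition $\cC_i$. Let $i'>i$ be the first phase after which both clusters are contained in one cluster $D$. The two nodes lie in different trees among those joined to form $\cT_{i'}(D)$. The path between them passes through the level-$i'$ hub node of that tree, which has larger rank.
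\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Fix a vertex $v_0$. If some vertex has distance at least $2^r$ from $v_0$, report that $\OPT(G)>r$. This is correct by Proposition~\ref{prop:basic}(3). Otherwise start with $U=V$, and repeatedly apply Lemma~\ref{lem:partial} and remove the covered vertices from $U$. Unless some call reports that $\OPT(G)>r$, the set $U$ is empty after $O(\log n)$ calls.

Take the disjoint union of the resulting virtual trees, and add a root node mapped to $v_0$. Join the root to the node of rank $2r+1$ in each tree by a new path that follows a shortest path of $G$, using a single edge if the two ends have the same image. This is a spanning virtual tree. Each new path adds at most one to the congestion, so the congestion is $O(r^22^r\log^2n)$.

Rank the interior of each new path with ranks at most $r$, and give the root rank $2r+2$. A connected subgraph that contains the root has a unique node of largest rank. So does one that avoids the root and contains a node of rank $2r+1$. Any other connected subgraph lies in one of the original trees or in the interior of one new path. By Proposition~\ref{prop:basic}(1), we have a ranking.
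\end{proof}

\section{From Virtual Trees to Spanning Trees}\label{sec:rounding}

In this section we remove the congestion, at the cost of roughly squaring the number of ranks.

\begin{theorem}\label{thm:rounding}
There is a deterministic polynomial-time algorithm that, given $G$ and a spanning virtual tree of congestion $c$ with a $k$-ranking, computes a spanning tree $T$ of $G$ with
\[
\td(T)\le k\cdot\big(k+\log c+\log(1+\ln n)+1\big).
\]
\end{theorem}

\subsection{Confluent Flows}

Consider a directed graph with a set of sinks and a nonnegative demand at each vertex. For a flow that sends all demands to the sinks, the \emph{congestion} of a vertex is its demand plus its incoming flow. The flow is \emph{confluent} if the outgoing flow of each vertex uses at most one arc. A confluent flow sends the demands along vertex-disjoint trees directed towards the sinks, and the congestion of a sink is the total demand in its tree.

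\begin{lemma}[Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram and Vetta \cite{CKL07}]\label{lem:confluent}
Suppose that an instance with $\sigma$ sinks has a flow in which every vertex has congestion at most $\gamma$. Then a confluent flow in which every vertex has congestion at most $\gamma(1+\ln\sigma)$ can be computed deterministically in polynomial time.
\end{lemma}

\begin{corollary}\label{cor:pieces}
Let $Z\subseteq X\subseteq V$. Suppose that every $v\in X$ has a path $Q_v$ to $Z$ in $G[X]$, and that each vertex lies on at most $\gamma$ of the paths $Q_v$. Then in polynomial time we can compute a spanning forest of $G[X]$ in which every tree contains a vertex of $Z$ and has at most $\gamma(1+\ln n)$ vertices.
\end{corollary}

\begin{proof}
Replace each edge of $G[X]$ by two opposite arcs, and delete the arcs leaving vertices of $Z$. Let $Z$ be the set of sinks and give every vertex demand one. Stopping each $Q_v$ at its first vertex in $Z$ gives a flow of congestion at most $\gamma$. The trees of the confluent flow from Lemma~\ref{lem:confluent} form the required forest.
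\end{proof}

\subsection{The Layers}

Let $(\cT,\pi)$ be the given virtual tree. By decreasing $k$, we may assume that rank $k$ occurs. Root $\cT$ at its unique node of rank $k$. For $1\le i\le k$, let $S_i$ consist of the nodes of rank at least $i$ and all their ancestors, and let $A_i=\pi(S_i)$. Then $A_k\subseteq\dots\subseteq A_1=V$ and $|A_k|=1$. The \emph{layers} are $X_k=A_k$ and $X_i=A_i\setminus A_{i+1}$ for $i<k$.

\begin{lemma}\label{lem:paths}
For $i<k$, each component of $\cT[S_i\setminus S_{i+1}]$ is a path with fewer than $2^k$ nodes.
\end{lemma}

\begin{proof}
Let $K$ be a component, viewed as a rooted subtree. All its ranks are at most $i$. Let $u$ be a node with no child in $K$. No child of $u$ lies in $S_{i+1}$, since this set is closed under taking ancestors. Hence $u$ has no child in $S_i$, and its membership in $S_i$ means that its rank is exactly $i$. By Proposition~\ref{prop:basic}(1), $K$ has only one such node, so $K$ is a path. Proposition~\ref{prop:basic}(3) bounds its size.
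\end{proof}

\begin{lemma}\label{lem:layer}
For $i<k$, we can compute in polynomial time a spanning forest of $G[X_i]$ in which every tree has at most $c\,2^k(1+\ln n)$ vertices and contains a vertex adjacent to $A_{i+1}$.
\end{lemma}

\begin{proof}
Assume $X_i\ne\emptyset$, and let $Z$ be the set of vertices of $X_i$ adjacent to $A_{i+1}$. For each $v\in X_i$, choose a node $u_v\in S_i$ with $\pi(u_v)=v$. Walk from $u_v$ towards the root, and stop just before the first node whose image lies in $A_{i+1}$. Such a node exists because the root is one. The visited nodes lie in one component of $\cT[S_i\setminus S_{i+1}]$. Their images lie in $X_i$, and the last image lies in $Z$. These images therefore contain a path $Q_v$ from $v$ to $Z$ in $G[X_i]$.

If a vertex $z$ lies on $Q_v$, then $u_v$ is in the same component of $\cT[S_i\setminus S_{i+1}]$ as one of the at most $c$ preimages of $z$. The nodes $u_v$ are distinct. By Lemma~\ref{lem:paths}, $z$ lies on at most $c\,2^k$ of the paths $Q_v$. Now apply Corollary~\ref{cor:pieces}.
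\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Call the trees from Lemma~\ref{lem:layer} the \emph{pieces} of layer $i$, and regard the single vertex of $X_k$ as the only piece of layer $k$. For $i=k-1,\dots,1$, attach each piece of layer $i$ to $A_{i+1}$ by one edge of $G$. This gives a spanning tree $T$. For each $i<k$, the graph $T[A_i]$ is a subtree, and the pieces of layer $i$ are the components left by deleting $A_{i+1}$ from it.

Let $t=\lfloor\log(c\,2^k(1+\ln n))\rfloor+1$. By Proposition~\ref{prop:basic}(4), we can rank each piece of layer $i$ with ranks in $\{(i-1)t+1,\dots,it\}$. Let $H$ be a connected subgraph of $T$, and let $i$ be the largest index of a layer that it meets. The path in $T$ between two pieces of layer $i$ meets $A_{i+1}$, so $H$ meets only one such piece. The intersection of $H$ with this piece is connected, and it has a unique vertex of largest rank. All vertices of $H$ outside the piece have smaller rank. By Proposition~\ref{prop:basic}(1) we have a $kt$-ranking of $T$, as required.
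\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:virtual} for $r=1,2,\dots$ until it returns a virtual tree. This happens for some $r\le\OPT(G)$, and $\OPT(G)\le\log n+1$ by Proposition~\ref{prop:basic}(4). Apply Theorem~\ref{thm:rounding} with $k=2r+2$ and $\log c=O(r+\log\log n)$. The resulting spanning tree $T$ has $\td(T)=O(r(r+\log\log n))$.

If $\OPT(G)\le\sqrt{\log n}$, this bound gives ratio $O(\sqrt{\log n})$. Otherwise the same ratio follows from $\td(T)\le\log n+1$.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} follow from one reduction. Let $\varphi$ be a 3-CNF formula with $p\ge1$ variables and $q\ge1$ nonempty clauses, and let $s=2pq+p+q+1$.

\begin{lemma}\label{lem:gap}
Let $b\ge\log s$ and $1\le d\le b$ be integers. In time $2^{O(bd)}$ we can construct a connected graph $G_d$ with at least $2^b$ and at most $2^{3bd}$ vertices such that
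\begin{itemize}
\item if $\varphi$ is satisfiable, then $\OPT(G_d)\le6b$; and
\item if $\varphi$ is unsatisfiable, then $\OPT(G_d)>bd$.
\end{itemize}
\end{lemma}

\paragraph{Cells.}
A \emph{cell} has \emph{junctions} $a_0,\dots,a_p$. We call $a_0$ its \emph{entry} and $a_p$ its \emph{exit}. For each $1\le j\le p$ and each of the two literals $\ell$ of the $j$-th variable, the cell contains a path
\[
a_{j-1},\ (\ell,1),\ \dots,\ (\ell,q),\ a_j,
\]
called the \emph{track} of $\ell$. Its interior vertices are \emph{literal vertices}. For each $1\le k\le q$, the cell also has a \emph{clause vertex} $c_k$, adjacent to $(\ell,k)$ for each literal $\ell$ of the $k$-th clause. A cell has $s$ vertices.

\paragraph{The Frame.}
Let $m=2^b$. The \emph{frame} $F$ has a root $o$, hubs $h_1,\dots,h_m$, and a cell $D_{i,j}$ for each $1\le i<j\le m$. We add two kinds of edges.
\begin{itemize}
\item The hub $h_i$ is adjacent to every literal vertex of the cells $D_{i,j}$ with $j>i$.
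\item For each $j\ge2$, we join $o$ to the entry of $D_{1,j}$, the exit of $D_{i,j}$ to the entry of $D_{i+1,j}$ for $i\le j-2$, and the exit of $D_{j-1,j}$ to $h_j$. We also join $o$ to $h_1$.
\end{itemize}
\emph{Column} $0$ is $\{o\}$. For $i\ge1$, column $i$ consists of $h_i$ and the cells $D_{i,j}$ with $j>i$. Every edge lies within a column or joins consecutive columns. The \emph{terminals} of $F$ are its hubs and clause vertices. The frame is connected, and since $s\le m$, it has at most $1+m+m\binom m2<2^{3b}$ vertices.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $F$ has a spanning tree $S$ such that
\begin{enumerate}
\item[(1)] every vertex other than $o$ and the terminals has degree at most two in $S$; and
\item[(2)] every path of $S$ starting at $o$ contains at most two terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For each $j$, take the path from $o$ through $D_{1,j},\dots,D_{j-1,j}$ to $h_j$ that follows the tracks of the false literals. These $m$ paths share only $o$. Together they contain all hubs, all junctions, and all vertices of false literals. Attach each vertex of a true literal to the hub of its column. Finally, attach each clause vertex $c_k$ to one neighbor $(\ell,k)$ for which $\ell$ is true.

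The result is a spanning tree. A vertex $(\ell,k)$ of a true literal is adjacent in it only to a hub and possibly to $c_k$, which gives (1). A path from $o$ contains at most one hub and one clause vertex, which gives (2).
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that $\varphi$ is unsatisfiable. Let $S$ be any spanning tree of $F$, and let $Q$ be its path from $o$ to $h_m$. For each $1\le i\le m$, column $i$ contains a terminal $t_i$ and a vertex $y_i\in V(Q)$ such that either $t_i=y_i$, or $t_i\notin V(Q)$ and $t_iy_i$ is an edge of $S$.
\end{lemma}

\begin{proof}
If $Q$ contains a terminal of column $i$, take it as both $t_i$ and $y_i$. This covers $i=m$. Assume now that $Q$ contains no terminal of column $i$.

Consider the first vertex of $Q$ in column $i+1$ and the last vertex before it in column $i-1$. The subpath $Q'$ strictly between them lies in column $i$. Since it avoids $h_i$, it starts at the entry of a cell, stays in that cell, and ends at its exit. Since it also avoids the clause vertices, it contains one of the two tracks of every variable in full.

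Set the literals of these tracks to false. This assignment falsifies some clause, say the $k$-th. Let $t_i$ be the clause vertex $c_k$ of this cell. All neighbors of $t_i$ in $F$ lie on $Q'$. As $S$ is a spanning tree, it joins $t_i$ to at least one of them, which we take as $y_i$.
\end{proof}

\paragraph{Composition.}
Let $G_0$ be a single vertex, which is its root. For $d\ge1$, obtain $G_d$ from $F$ by taking a new copy of $G_{d-1}$ for each terminal and identifying the root of the copy with that terminal. The root of $G_d$ is $o$.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $m\le|V(G_d)|\le|V(F)|\cdot|V(G_{d-1})|$, which gives the bounds on size and construction time.

\medskip\noindent\textbf{Case 1: $\varphi$ is satisfiable.}
Use the tree of Lemma~\ref{lem:yes} in every copy of $F$. Their union is a spanning tree $T$ of $G_d$, which we root at the root of $G_d$. \emph{Mark} the root and the terminals of all copies of $F$. Every unmarked vertex has at most one child, and every path from the root contains at most $2d+1$ marked vertices.

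Each component left by deleting the marked vertices from $T$ lies in one copy of $F$. It has fewer than $2^{3b}$ vertices, so we can rank it with ranks at most $3b$. Give rank $3b+2d+1-a$ to each marked vertex with exactly $a$ marked proper ancestors. This rank exceeds $3b$.

Two unmarked vertices of equal rank lie in one of these components or have a marked vertex between them. In both cases a larger rank lies between them. If two distinct marked vertices have equal rank, then neither is an ancestor of the other. Their lowest common ancestor has at least two children, so it is marked and has larger rank. Thus we have a ranking, and $\OPT(G_d)\le3b+2d+1\le6b$.

\medskip\noindent\textbf{Case 2: $\varphi$ is unsatisfiable.}
We show that $\OPT(G_d)\ge\OPT(G_{d-1})+b$ for all $d\ge1$. Together with $\OPT(G_0)=1$, this gives $\OPT(G_d)\ge bd+1$.

Let $T$ be a spanning tree of $G_d$. Each copy of $G_{d-1}$ meets the rest of the graph in one vertex. Hence $T$ restricts to a spanning tree of each copy and to a spanning tree $S$ of the outermost frame. Take $Q$, $t_i$ and $y_i$ from Lemma~\ref{lem:no}. The vertices $y_i$ lie in different columns, so we can partition $Q$ into $m$ subpaths with one of them in each. To the subpath containing $y_i$, add the spanning tree of the copy rooted at $t_i$, together with the edge $t_iy_i$ if $t_i\ne y_i$.

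We obtain $m=2^b$ vertex-disjoint subtrees of $T$, each of treedepth at least $\OPT(G_{d-1})$. When they are ordered along $Q$, consecutive subtrees are joined by an edge. By Proposition~\ref{prop:basic}(2) and induction on $a$, any $2^a$ consecutive subtrees together induce a tree of treedepth at least $\OPT(G_{d-1})+a$. Taking $a=b$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the assumed algorithm on $G_d$, and compute the treedepth of the tree it returns \cite{Sch89}. Suppose that its ratio on this input is at most $d/6$. By Lemma~\ref{lem:gap}, this treedepth is at most $bd$ if and only if $\varphi$ is satisfiable.

For part 1, let $\alpha$ be a constant bound on the ratio. Take $d=\lceil6\alpha\rceil$ and $b=\max\{d,\lceil\log s\rceil\}$. The reduction runs in polynomial time, so $\mathrm{P}=\mathrm{NP}$.

For part 2, take $d=b=\lceil\log s\rceil$. The number $n$ of vertices satisfies $s\le n\le2^{3b^2}$. For all large formulas the ratio is therefore at most $\sqrt3\,b/11<d/6$. This decides 3-SAT in time $2^{O(b^2)}=s^{O(\log s)}$.
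\end{proof}

\begin{remark}
The same graphs show unconditionally that the quadratic loss in Theorem~\ref{thm:rounding} is necessary, even for congestion two. Let $\varphi$ be unsatisfiable and $d=b$. In the proof of Lemma~\ref{lem:yes}, route the $m$ paths according to an arbitrary assignment. Attach a new copy of every literal vertex to the hub of its column, and attach each clause vertex to the new copy of one of its neighbors. The argument of Case 1 then gives a spanning virtual tree of congestion two with a $6b$-ranking, whereas $\OPT(G_b)>b^2$.
\end{remark}

\section{Open Problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:lower} fix the approximation ratio of MVRST as a function of $n$. Some finer questions remain.
\begin{enumerate}
\item Our $\Omega(\sqrt{\log n})$ bound uses a reduction of quasi-polynomial size. Does it hold assuming only $\mathrm{P}\ne\mathrm{NP}$?
\item When the optimum is much smaller than $\log\log n$, the term $\OPT\log\log n$ dominates our guarantee. Can a spanning tree of treedepth $\mathrm{poly}(\OPT)$ be found in polynomial time for all values of $\OPT$?
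\item The frames in our reduction are far from planar. Does MVRST have a constant-factor approximation on planar graphs?
\end{enumerate}

\appendix
\section{Omitted Proof}\label{app:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(1) If a connected subgraph has two vertices of largest rank, a path between them inside the subgraph violates the definition of a ranking. Conversely, suppose that every connected subgraph has a unique vertex of largest rank. On a path whose two ends have equal rank, this vertex cannot be an end, so its rank is larger than theirs.

(2) Treedepth does not increase when passing to a subgraph, so it suffices to exclude a $k$-ranking. In such a ranking, each of the two subgraphs would contain a vertex of rank $k$. This contradicts (1) for the whole graph.

(3) A single vertex has treedepth one. By (2) and induction, a path with $2^k$ vertices has treedepth at least $k+1$.

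(4) A tree with at most $s$ vertices has a vertex whose deletion leaves components with at most $\lfloor s/2\rfloor$ vertices each, and we can find it by trying all vertices. Give it rank $\lfloor\log s\rfloor+1$ and recurse on the components.
\end{proof}

\end{document}
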